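# A short proof of the temporal embedding of intuitionistic predicate logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bezhanishvili and Carai proved that a temporal variant of the Gödel translation embeds intuitionistic predicate logic fully and faithfully into the tense logic $\mathsf{Q^\circ S4.t}$. We give a short proof. Under a fixed prefix of universal quantifiers, the weak quantifiers of $\mathsf{Q^\circ S4.t}$ obey the ordinary rules of natural deduction. It follows that the past modality in the translation is redundant, and that each intuitionistic inference translates into an instance of the same rule.

## 1. The theorem

Let $A,B,C$ range over first-order formulas built from predicate symbols and variables with $\bot,\wedge,\vee,\to,\forall,\exists$. As in [1], there are no constants, function symbols or equality. The notation $A(y/x)$ presupposes that $y$ is free for $x$ in $A$. Intuitionistic predicate logic is denoted by $\mathsf{IQC}$.

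Tense formulas $\varphi,\psi$ may also contain $\Box_F$ and $\Box_P$. In them, $\exists x$, $\Diamond_F$ and $\Diamond_P$ abbreviate $\neg\forall x\neg$, $\neg\Box_F\neg$ and $\neg\Box_P\neg$. The classical propositional tense logic $\mathsf{S4.t}$ consists of $\mathsf{S4}$ for each box, together with $p\to\Box_F\Diamond_Pp$ and $p\to\Box_P\Diamond_Fp$.

The logic $\mathsf T=\mathsf{Q^\circ S4.t}$ has as axioms all substitution instances of theorems of $\mathsf{S4.t}$ and the following schemes:

$$
\begin{array}{ll}
(\mathrm{UI}^\circ) & \forall y(\forall x\varphi\to\varphi(y/x))\\
(\mathrm{Dist}) & \forall x(\varphi\to\psi)\to(\forall x\varphi\to\forall x\psi)\\
(\mathrm{Perm}) & \forall x\forall y\varphi\leftrightarrow\forall y\forall x\varphi\\
(\mathrm{Vac}) & \varphi\to\forall x\varphi\quad(x\text{ not free in }\varphi)\\
(\mathrm{NID}) & \forall x\varphi\to\varphi\quad(x\text{ not free in }\varphi)\\
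(\mathrm{CBF}) & \Box_F\forall x\varphi\to\forall x\Box_F\varphi.
\end{array}
$$

Its rules are modus ponens (MP), generalization (Gen), and necessitation for each box ($\mathrm N_F$, $\mathrm N_P$).

The temporal translation is given by $\bot^t=\bot$, by $A^t=\Box_FA$ when $A$ is an atom $P(x_1,\dots,x_k)$, and by

$$
(A\wedge B)^t=A^t\wedge B^t,\qquad (A\vee B)^t=A^t\vee B^t,\qquad (A\to B)^t=\Box_F(A^t\to B^t),
$$

$$
(\forall xA)^t=\Box_F\forall xA^t,\qquad(\exists xA)^t=\Diamond_P\exists xA^t.
$$

It preserves free variables and commutes with substitution of variables.

**Theorem** (Bezhanishvili and Carai [1]). *If $x_1,\dots,x_n$ are the free variables of $A$, then*

$$
\mathsf{IQC}\vdash A\quad\text{iff}\quad \mathsf T\vdash\forall x_1\cdots\forall x_nA^t.
$$

*In particular, if $A$ is a sentence, then $\mathsf{IQC}\vdash A$ iff $\mathsf T\vdash A^t$.*

### Previous work

The embedding of intuitionistic propositional logic into $\mathsf{S4}$ is due to Gödel [5] and McKinsey and Tarski [9]. Its predicate version is due to Rasiowa and Sikorski (see [11]) and to Maehara [8]. The only proof of the temporal theorem that I know of is the original one in [1]. The sequel [2] treats the one-variable fragment.

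Most of the work in [1] lies in the direction from left to right. The logic $\mathsf T$ lacks universal instantiation, and its Kripke completeness is left open there, so that direction is proved syntactically. The argument occupies an appendix of seven results with nine displayed derivations. It derives the Barcan formula for $\Box_P$, derives the translated quantifier axioms in six cases, and adjusts the universal closure at each use of MP and Gen. It also imports Gödel's propositional theorem and a lemma of Corsi [3].

### What is new

The contribution is a simpler proof of that direction. We fix **one quantifier prefix for the whole derivation**, instead of closing each line over its own free variables. Ordinary quantifier reasoning is available under this prefix, and we use that fact twice:

- With a one-variable prefix, it eliminates $\Diamond_P$ from the clause for $\exists$.
- With a prefix containing all variables of a derivation, it handles all the inference rules by a single argument.

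No past Barcan formula, derivation of translated axioms, or line-by-line adjustment of closures is needed. Nor do we use the Gödel embedding theorem (propositional or predicate), any result of [3], or any modal completeness theorem.

Several ingredients have precedents. Reasoning with universal closures goes back to Quine and to Kripke [6], and particular manipulations of this kind occur in the appendix of [1]. Translating Gentzen-style derivations under persistent hypotheses is the standard method for $\mathsf{S4}$ [8, 10]. The persistence statement in Lemma 3 is known for predicate $\mathsf{S4}$ [8, 2.542], and the lemma has one-variable analogues in [2].

The direction from right to left follows the model argument of [1], with the existential case shortened by Lemma 3. It is proved in Section 4.

## 2. Two standard facts about IQC

These are the only results we quote.

**Natural deduction** [4]. If $\mathsf{IQC}\vdash A$, then $\varnothing\Rightarrow A$ is derivable from initial sequents $\Gamma,B\Rightarrow B$ by the following rules, in which $\Gamma$ is a finite set of formulas.

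$$
\frac{\Gamma\Rightarrow\bot}{\Gamma\Rightarrow A}\qquad
\frac{\Gamma\Rightarrow A\quad\Gamma\Rightarrow B}{\Gamma\Rightarrow A\wedge B}\qquad
\frac{\Gamma\Rightarrow A_1\wedge A_2}{\Gamma\Rightarrow A_i}\qquad
\frac{\Gamma\Rightarrow A_i}{\Gamma\Rightarrow A_1\vee A_2}
$$

$$
\frac{\Gamma\Rightarrow A\vee B\quad\Gamma,A\Rightarrow C\quad\Gamma,B\Rightarrow C}{\Gamma\Rightarrow C}\qquad
\frac{\Gamma,A\Rightarrow B}{\Gamma\Rightarrow A\to B}\qquad
\frac{\Gamma\Rightarrow A\to B\quad\Gamma\Rightarrow A}{\Gamma\Rightarrow B}
$$

$$
\frac{\Gamma\Rightarrow A}{\Gamma\Rightarrow\forall xA}\,\forall\mathrm I\qquad
\frac{\Gamma\Rightarrow\forall xA}{\Gamma\Rightarrow A(y/x)}\,\forall\mathrm E\qquad
\frac{\Gamma\Rightarrow A(y/x)}{\Gamma\Rightarrow\exists xA}\,\exists\mathrm I\qquad
\frac{\Gamma\Rightarrow\exists xA\quad\Gamma,A\Rightarrow C}{\Gamma\Rightarrow C}\,\exists\mathrm E
$$

In $\forall\mathrm I$ the variable $x$ is not free in $\Gamma$. In $\exists\mathrm E$ it is free in neither $\Gamma$ nor $C$.

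**Kripke completeness** [7], which is also used in [1]. A Kripke model consists of a poset $(W,\le)$, nonempty sets $D_w$, and relations $I_w(P)$ on $D_w$, where $D_w$ and $I_w(P)$ increase with $w$. Forcing $w\Vdash_\sigma A$ is defined for assignments $\sigma$ with values in $D_w$.

- Atoms are read from $I_w$.
- For $\bot,\wedge,\vee,\exists$, the classical clause is applied at $w$, with $\exists$ ranging over $D_w$.
- For $\to$ and $\forall$, the classical clause must hold at every $u\ge w$, with $\forall$ ranging over $D_u$.

If $w\Vdash_\sigma A$ for all models, all $w$ and all such $\sigma$, then $\mathsf{IQC}\vdash A$.

## 3. From IQC to T

Call $\varphi$ *persistent* if $\mathsf T\vdash\varphi\to\Box_F\varphi$. The formulas $\bot$, $\top$ and $\Box_F\psi$ are persistent. So is $\Diamond_P\psi$, by the chain of provable implications $\Diamond_P\psi\to\Box_F\Diamond_P\Diamond_P\psi\to\Box_F\Diamond_P\psi$. Conjunctions and disjunctions of persistent formulas are persistent, since $\Box_F$ is a normal modality. Hence **every $A^t$ is persistent**.

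For a finite list $\mathbf v=v_1,\dots,v_k$ of distinct variables, write $\forall\mathbf v$ for $\forall v_1\cdots\forall v_k$ and put

$$
\mathsf T_{\mathbf v}=\{\varphi:\ \mathsf T\vdash\forall\mathbf v\,\varphi\}.
$$

**Lemma 1.**

(a) *$\mathsf T_{\mathbf v}$ contains $\mathsf T$ and is closed under MP, Gen and $\mathrm N_F$. It contains $\forall x\varphi\to\varphi(y/x)$ whenever $y$ is in $\mathbf v$.*

(b) *If $\varphi\in\mathsf T_{\mathbf v}$ and no variable of $\mathbf v$ is free in $\varphi$, then $\mathsf T\vdash\varphi$.*

*Proof.* (a) Gen gives $\mathsf T\subseteq\mathsf T_{\mathbf v}$. By Gen and Dist, a provable implication can be applied under universal quantifiers. So Dist, Perm and CBF iterate to give the theorems

$$
\forall\mathbf v(\varphi\to\psi)\to(\forall\mathbf v\varphi\to\forall\mathbf v\psi),\qquad
\forall x\forall\mathbf v\varphi\to\forall\mathbf v\forall x\varphi,\qquad
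\Box_F\forall\mathbf v\varphi\to\forall\mathbf v\Box_F\varphi.
$$

These transfer MP, Gen and $\mathrm N_F$, respectively, from $\mathsf T$ to $\mathsf T_{\mathbf v}$. For the last claim, generalize $\mathrm{UI}^\circ$ over the variables of $\mathbf v$ other than $y$, and reorder the prefix by Perm.

(b) Remove the quantifiers one at a time by NID. ∎

For a finite set $\Delta$ of tense formulas, write $\Delta\vdash_{\mathbf v}\varphi$ if $(\bigwedge\Delta\to\varphi)\in\mathsf T_{\mathbf v}$, where $\bigwedge\varnothing=\top$.

**Lemma 2.**

(a) *The relation $\vdash_{\mathbf v}$ contains the initial sequents and obeys weakening and all the rules of Section 2, for arbitrary tense formulas, provided that $y$ is in $\mathbf v$ in $\forall\mathrm E$ and $\exists\mathrm I$.*

(b) *If all members of $\Delta$ are persistent, then $\Delta\vdash_{\mathbf v}\varphi$ iff $\Delta\vdash_{\mathbf v}\Box_F\varphi$.*

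*Proof.* We reason in $\mathsf T_{\mathbf v}$ using Lemma 1(a). Let $\delta=\bigwedge\Delta$.

(a) Initial sequents, weakening and the propositional rules need only tautologies and MP. The rules $\forall\mathrm E$ and $\exists\mathrm I$ follow from $\forall x\varphi\to\varphi(y/x)$ and from the contrapositive of $\forall x\neg\varphi\to\neg\varphi(y/x)$.

For $\forall\mathrm I$, Gen and Dist turn $\delta\to\varphi$ into $\forall x\delta\to\forall x\varphi$, and Vac gives $\delta\to\forall x\delta$.

For $\exists\mathrm E$, from $\Delta,\varphi\vdash_{\mathbf v}\psi$ we get $\Delta,\neg\psi\vdash_{\mathbf v}\forall x\neg\varphi$ by contraposition and $\forall\mathrm I$. Together with $\Delta\vdash_{\mathbf v}\neg\forall x\neg\varphi$, this gives $\Delta\vdash_{\mathbf v}\psi$.

(b) From $\delta\to\varphi$ we get $\Box_F\delta\to\Box_F\varphi$ by $\mathrm N_F$ and normality, and $\delta$ is persistent. The converse follows from $\Box_F\varphi\to\varphi$. ∎

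**Lemma 3.** *The formula $\exists xA^t$ is persistent, and $\mathsf T\vdash(\exists xA)^t\leftrightarrow\exists xA^t$.*

*Proof.* Put $\psi=\exists xA^t$ and use the one-variable prefix $x$. By $\exists\mathrm I$, then Lemma 2(b), then weakening and $\exists\mathrm E$, we obtain

$$
A^t\vdash_x\psi,\qquad A^t\vdash_x\Box_F\psi,\qquad \psi\vdash_x\Box_F\psi.
$$

Since $x$ is not free in $\psi$, Lemma 1(b) gives $\mathsf T\vdash\psi\to\Box_F\psi$. Hence $\mathsf T$ proves each implication in the chain

$$
\psi\to\Diamond_P\psi\to\Diamond_P\Box_F\psi\to\psi.
$$

The middle one follows by monotonicity of $\Diamond_P$ in $\mathsf T$. The outer ones are the duals of $\Box_Pp\to p$ and $p\to\Box_P\Diamond_Fp$. Finally, $\Diamond_P\psi$ is $(\exists xA)^t$. ∎

**Proof of the Theorem, left to right.** Take a natural deduction derivation of $\varnothing\Rightarrow A$, and let $\mathbf v$ list all variables occurring in it. Write $\Gamma^t=\{B^t:B\in\Gamma\}$. For $\circ\in\{\wedge,\vee,\to\}$ and $Q\in\{\forall,\exists\}$ we have

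$$
\begin{aligned}
\Gamma^t\vdash_{\mathbf v}(B\circ C)^t&\quad\text{iff}\quad\Gamma^t\vdash_{\mathbf v}B^t\circ C^t,\\
\Gamma^t\vdash_{\mathbf v}(QxB)^t&\quad\text{iff}\quad\Gamma^t\vdash_{\mathbf v}Qx\,B^t.
\end{aligned}\tag{1}
$$

For $\wedge$ and $\vee$ this is the definition of the translation. For $\to$ and $\forall$ it is Lemma 2(b). For $\exists$ it follows from Lemma 3.

In each rule of Section 2, the symbol being introduced or eliminated is displayed only as the outermost symbol on the right of a sequent. So (1) turns the translation of each inference into an instance of the same rule for $\vdash_{\mathbf v}$. The side conditions are preserved, and every instantiating variable is in $\mathbf v$. By Lemma 2(a) and induction, $\Gamma^t\vdash_{\mathbf v}B^t$ for every sequent $\Gamma\Rightarrow B$ of the derivation.

In particular, $A^t\in\mathsf T_{\mathbf v}$. By closure under Gen, $\forall x_1\cdots\forall x_nA^t\in\mathsf T_{\mathbf v}$. This formula is a sentence, so $\mathsf T$ proves it by Lemma 1(b). ∎

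## 4. From T to IQC

Fix a Kripke model and put $U=\bigcup_wD_w$. For a tense formula $\varphi$ and any assignment $\sigma$ with values in $U$, define $w\models_\sigma\varphi$ as follows. Atoms are read from $I_w$, the connectives are classical, and $\forall$ ranges over $D_w$. The boxes $\Box_F$ and $\Box_P$ range over $u\ge w$ and $u\le w$, respectively, with $\sigma$ held fixed.

Every theorem of $\mathsf T$ is true at every pair $(w,\sigma)$:

- The instances of $\mathsf{S4.t}$ hold because the boxes use mutually converse preorders.
- Dist, Perm and Vac hold for quantification over any set.
- $\mathrm{UI}^\circ$ holds because $y$ and $x$ range over the same set $D_w$.
- NID holds because $D_w\neq\varnothing$.
- CBF holds because $D_w\subseteq D_u$ when $w\le u$.
- The four rules preserve truth at all pairs.

Next, whenever $\sigma$ takes its values in $D_w$,

$$
w\Vdash_\sigma B\quad\text{iff}\quad w\models_\sigma B^t.\tag{2}
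$$

This is an induction on $B$. The atomic case holds because $I_w(P)$ increases with $w$. For $\bot,\wedge,\vee,\to,\forall$, the truth condition of the translation is exactly the forcing clause. The induction hypothesis applies at each $u\ge w$ because $D_w\subseteq D_u$. For $\exists$, Lemma 3 and the soundness just proved let us replace $(\exists xC)^t$ by $\exists xC^t$, whose truth condition is again the forcing clause.

Now suppose $\mathsf T\vdash\forall x_1\cdots\forall x_nA^t$. By soundness, $w\models_\sigma A^t$ whenever $\sigma$ takes its values in $D_w$. By (2), $w\Vdash_\sigma A$. The model was arbitrary, so $\mathsf{IQC}\vdash A$ by Kripke completeness. This completes the proof of the Theorem. ∎

**Remark.** The set $\mathsf T_{\mathbf v}$ need not be closed under $\mathrm N_P$. Take two worlds $u<w$ with $D_u=\{a\}$, $D_w=\{a,b\}$ and $I_u(P)=I_w(P)=\{a\}$. Then $\forall y\,\Box_P(\forall xP(x)\to P(y))$ fails at $w$, although $\forall xP(x)\to P(y)$ belongs to $\mathsf T_y$. This is why the proof of Lemma 3 removes the prefix before using monotonicity of $\Diamond_P$.
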